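# Sharp Cross-over of the Magnetization Distribution on Fractals and Critical Percolation Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the magnetization of the Ising model is Gaussian on hierarchical lattices of bounded coordination, on the regular simplex, and on two dimensional critical percolation clusters. In each case we prove a necessary and sufficient condition, which gives both the cross-over temperature $T^*$ and the width of the cross-over. For a critical site percolation cluster of $N$ sites on the triangular lattice, $T^*=(91/36+o(1))\,2J/\ln N$. This replaces Mélin's numerical coefficient $2.3\pm0.2$, and the coefficient is not an order of ramification. Above $T^*$ we prove a central limit theorem, with a rate, for a typical cluster. Below $T^*$ we prove that the number of minority spins has a power tail of exponent $55/91$. On the square lattice the same theorems hold in terms of arm probabilities.

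## 1 Introduction

We consider the Ising ferromagnet on fractals that order only at zero temperature. On a finite sample, the magnetization is nevertheless far from Gaussian below a size-dependent temperature $T^*$. From simulations and a heuristic count of broken bonds, Mélin [1] proposed $T^*=2JC_{\rm ram}/\ln N$, where $C_{\rm ram}$ is the order of ramification. He inferred $C_{\rm ram}=2.3\pm0.2$ for critical site percolation on the square lattice.

The closest other work concerns correlations and geometry. Exact decimation gives a doubly exponential correlation length on the simplex and the Sierpinski gasket [2, 3], and an apparent transition at $T\propto1/\ln\ln N$ on the gasket (see [4]). At the percolation threshold, Coniglio [5] argued that singly connected, or red, bonds fix the thermal length. The corresponding temperature is $T_g=2J\nu_p\bar d/\ln N$, where $\nu_p$ is the percolation length exponent and $\bar d$ the fractal dimension. Aizenman, Chayes, Chayes and Newman [6] bounded the phase boundary of dilute magnets by a comparison with independent percolation, which we also use; see [7] for recent work on that boundary. Scaling arguments predict the size of the piece cut off a cluster by one bond [8]. We know of no earlier proof of the location of the Gaussian cross-over on critical planar clusters, or of the tail of the distribution below it.

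We prove the following values of $T^*$. Here $n$ is the number of generations, $L$ the diameter of the cluster, and $\pi_4$ the critical four-arm probability.

| Graph | Estimate of [1] | Proved here |
|---|---|---|
| Hierarchical lattice of [1] | $4J/(n\ln6)$ | $2J/(n\ln2+O(1))$ |
| Regular simplex | $6J/(n\ln3)$ | $2J/\ln(2n-2\ln n+O(1))$ |
| Percolation cluster | $(2.3\pm0.2)\,2J/\ln N$ | $2J/(\ln[L^2\pi_4(L)]+O(1))$ |

Each $O(1)$ is the true width of the cross-over. On the triangular lattice the last line gives $T^*/T_g\to1$, as Coniglio's picture suggests. Our main result, Theorem 4, also determines the variance and the tail of the magnetization of a typical cluster, up to constants, at all low temperatures.

On a connected graph with $N$ sites, let $\mu$ and $\langle\cdot\rangle$ denote the Ising measure with coupling $J$, temperature $T$, zero field and free boundary. Put
$$\epsilon=e^{-2J/T},\qquad M=\sum_v\sigma_v,\qquad m=M/N,\qquad Y=(N-|M|)/2 .$$
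Thus $Y$ counts the minority spins. Let $\Delta$ be the Kolmogorov distance between $M/\sqrt{\langle M^2\rangle}$ and a standard Gaussian. A sequence of systems of growing size is *Gaussian* if $\Delta\to0$. It is *ordered* if $\langle m^2\rangle\to1$, that is, if the law of $m$ tends to two atoms at $\pm1$.

Throughout, $T$ is below a small constant $T_0$. Positive constants $c,C$ do not depend on size or temperature, and $\asymp$ means equality up to such constants.

Sections 2 and 3 treat the two regular families, and Section 4 contains the argument common to both. Section 5, on percolation, uses only Section 4.1 and known percolation estimates.

## 2 Hierarchical Lattices

Fix a connected generator with $b$ oriented bonds and two marked sites, called corners, which have degree one and are not adjacent. Let $\lambda\ge2$ be the number of its red bonds, meaning those that lie on every path between the corners. The lattice of [1] has $b=6$ and $\lambda=2$.

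The graph $G_0$ is one bond, and $G_{n+1}$ is the generator with each bond replaced by a copy of $G_n$. The coordination is bounded and $N\asymp b^n$. The $b^{n-k}$ copies of $G_k$ in $G_n$ are the *cells of level $k$*.

### 2.1 Recursion for the Coupling

Let $q_k$ be the correlation of the corner spins of $G_k$, and put $u_k=1/q_k-1$. Then $u_0=2\epsilon/(1-\epsilon)$. Summing over the interior of a cell leaves a single bond whose transmissivity (the tanh of its reduced coupling) is $q_k$. Hence $u_{k+1}=f(u_k)$ for a fixed function $f$.

Each red bond contributes a factor $q_k$ to $q_{k+1}$. The remaining factor is at most 1, and is nondecreasing in $q_k$ by Griffiths' inequality. So $f$ is an increasing bijection of $[0,\infty)$, and
$$f(u)\ge2u+u^2,\qquad f(u)=\lambda u+O(u^2).\tag{1}$$
The expansion holds because configurations with opposite corners and one unsatisfied bond correspond to red bonds.

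### 2.2 Block Spins

Let the block spin $\varsigma(Q)$ of a cell $Q$ be the spin of its first corner. In $G_{k+1}$, any two corners of level-$k$ cells are joined by a chain of at most $b$ such cells. By Griffiths' inequality, the corners of each cell disagree with probability at most $u_k\le u_{k+1}-u_k$. Thus, for a level-$k$ cell $Q$ of $G_{k+1}$,
$$\mu\big(\varsigma(Q)\ne\varsigma(G_{k+1})\big)\le C(u_{k+1}-u_k).\tag{2}$$

The graph $G_n$ contains at least four red cells of level $n-2$ in series. Correlations factorize at cut sites, so a spin in the first of these cells and a spin in the last have correlation at most $q_{n-2}$. Hence
$$1-\langle m^2\rangle\ge c\,(1-q_{n-2}).\tag{3}$$

### 2.3 Magnetization Distribution

Let $n^*$ be the first $k$ with $u_k>1$. By (1), $\sum_{k<n^*}u_k\le2$, and so $u_k\asymp\lambda^k\epsilon$ for $k\le n^*$. Therefore $n^*=\log_\lambda(1/\epsilon)+O(1)$. Theorem 3 of Section 4 then gives the following.

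**Theorem 1.** *The hierarchical lattice is ordered if and only if $\lambda^n\epsilon\to0$. It is Gaussian if and only if $\lambda^n\epsilon\to\infty$.*

At the temperature proposed in [1] we have $\lambda^n\epsilon=(2/\sqrt6)^n$, so the system is still ordered there.

## 3 Regular Simplex

Now $G_0$ is one site, which serves as all three of its corners. The graph $G_{n+1}$ consists of three copies of $G_n$, each pair joined by one bond between corners. The three unused corners are the corners of $G_{n+1}$. Here $b=3$ and $N=3^n$.

### 3.1 Recursion for the Coupling

The decimation is classical [2]; we need it in the following form. Let $q_k$ be the correlation of two corners of $G_k$, and let $t=\tanh(J/T)$. By symmetry, $q_k$ determines the joint law of the three corners. A cell may therefore be replaced by a star, with a central spin and three legs of transmissivity $\sqrt{q_k}$.

In $G_{k+1}$ the three centres form a triangle of transmissivity $w=tq_k$, so
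$$q_{k+1}=q_k\,\frac{w+w^2}{1+w^3}=\frac{q_k\,w}{1-w+w^2}.$$
With $u_k=1/(tq_k)-1$, this reads
$$u_{k+1}=f(u_k)=u_k+u_k^2,\qquad u_0=\frac{2\epsilon}{1-\epsilon},\qquad q_k=\frac{1+u_0}{1+u_k}.\tag{4}$$

### 3.2 Block Spins

Let $\varsigma(Q)$ be the majority of the three corner spins of $Q$. After the star replacement, $G_{k+1}$ is a cycle of nine bonds with three pendant bonds. Each unsatisfied bond has relative weight at most $\min(1,u_k)$.

The cycle carries an even number of unsatisfied bonds. If at most one bond is unsatisfied, all spins on the cycle therefore agree, and so do the four majorities. The other configurations have probability at most $Cu_k^2$. Thus (2) holds here too.

Next let $m_1,m_2,m_3$ be the mean spins of the three largest cells of $G_n$, and let $a,a'$ be the inner corners of the first. Given $\sigma_a=-\sigma_{a'}=\pm1$, the variable $m_1$ is independent of $m_2$. It is also symmetric, as one sees by reflecting the cell and reversing its spins. Hence $\langle m_1m_2\rangle\le\mu(\sigma_a=\sigma_{a'})$. With $q=q_{n-1}$,
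$$1-\langle\sigma_a\sigma_{a'}\rangle=1-\frac{q+t^3q^2}{1+t^3q^3}\ge\frac{(1-q)^2}{2}.$$
It follows that
$$1-\langle m^2\rangle\ge(1-q_{n-1})^2/6.\tag{5}$$

### 3.3 Magnetization Distribution

Again let $n^*$ be the first $k$ with $u_k>1$. The function $\psi(u)=1/u-\ln u$ satisfies
$$\psi(f(u))-\psi(u)=-\frac1{1+u}-\ln(1+u)=-1+O(u^2).$$
Moreover $\sum_{k<n^*}u_k^2=u_{n^*}-u_0\le2$. Summing over $k<n^*$ gives
$$n^*=\psi(u_0)+O(1)=\tfrac12e^{2J/T}+2J/T+O(1).$$
Theorem 3 now yields the following.

**Theorem 2.** *Write $e^{2J/T}=2n-2\ln n+z$. The simplex is ordered if and only if $z\to+\infty$. It is Gaussian if and only if $z\to-\infty$.*

## 4 General Argument

### 4.1 Two Lemmas for Arbitrary Graphs

Let $\phi$ be the Fortuin–Kasteleyn (FK) measure with bond parameter $1-\epsilon$ and cluster weight 2 [9]. The spins are obtained by giving independent fair signs to the FK clusters $K$. We write $K_v$ for the cluster of $v$, and
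$$S_j=\sum_K|K|^j=\sum_v|K_v|^{j-1}.$$
Then $\langle M^2\rangle=\phi(S_2)$.

Given all other bonds, a bond is closed with probability between $\epsilon$ and $2\epsilon$. So $\phi$ lies stochastically between the independent models with these two closing probabilities.

The first lemma is a quantitative FK version of Newman's fourth-cumulant criterion [10].

**Lemma 1.** $\Delta\le5\gamma$, *where* $\gamma=\sqrt{\phi(S_4)}/\phi(S_2)$.

*Proof.* We have $\langle M^4\rangle=\phi(3S_2^2-2S_4)$, while Lebowitz' inequality [11] gives $\langle M^4\rangle\le3\langle M^2\rangle^2$. Hence $\mathrm{Var}\,S_2\le\frac23\phi(S_4)$. The ratio $W=S_2/\phi(S_2)$ therefore satisfies $\phi(|W-1|)\le\gamma$ and $\phi(W<1/2)\le2\gamma$.

Fix an FK configuration with $W\ge1/2$. By the Berry–Esseen theorem, the conditional law of $M/\sqrt{\phi(S_2)}$ is within
$$S_3/S_2^{3/2}\le\sqrt{S_4}/S_2\le2\sqrt{S_4}/\phi(S_2)$$
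of the centred Gaussian of variance $W$. That Gaussian is within $|W-1|$ of the standard one. Averaging gives $\Delta\le2\gamma+2\gamma+\gamma$. ∎

In the other direction, $|M|/\sqrt{\langle M^2\rangle}\le\langle m^2\rangle^{-1/2}$. With $\Phi$ the Gaussian distribution function, this gives
$$\Delta\ge1-\Phi\big(\langle m^2\rangle^{-1/2}\big).\tag{6}$$

A *dangling end* is a set of fewer than $N/2$ sites joined to its complement by exactly one bond. Two dangling ends are nested or disjoint, because the cuts made by two bridges do not cross and two ends cannot cover the graph.

**Lemma 2.** *Suppose there are $\nu$ disjoint sets of sites, each containing at least $h$ dangling ends of size at least $2y$. Then*
$$\mu(Y<y)\le\exp\big(-\nu\min(1,\epsilon h)/8\big).$$

*Proof.* Let $k$ be the number of sets in which one of these ends has its bond FK-closed. Choose one such end in each of these $k$ sets. Given the FK configuration, their total spins are independent and symmetric.

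If $Y<y$, every set of at least $2y$ sites has a nonzero total spin with the sign of $M$. For $k\ge2$ this has conditional probability at most $2^{1-k}$. For $k=1$, the end and its complement give the bound $1/2$. Thus $\mu(Y<y)\le\phi(2^{-k/2})$.

Finally, $k$ dominates a binomial variable with $\nu$ trials and success probability $1-(1-\epsilon)^h\ge\frac12\min(1,\epsilon h)$. Since $1-2^{-1/2}\ge1/4$, the bound follows. ∎

### 4.2 The Cross-over on Regular Fractals

In both families $f(u)\ge u+u^2$ and $q_k\le2/(1+u_k)$. Writing $f^j$ for the iterates of $f$, $j\in\mathbb Z$, we also have
$$f^{k-n^*}(1)<u_k\le f^{k-n^*+1}(1).\tag{7}$$
Here $f^j(1)\to0$ as $j\to-\infty$, and $f^j(1)$ grows at least doubly exponentially as $j\to+\infty$.

**Theorem 3.** *For the graphs of Sections 2 and 3, as $n\to\infty$:*

1. *The system is ordered if and only if $n-n^*\to-\infty$.*
2. *It is Gaussian if and only if $n-n^*\to+\infty$. Moreover $\Delta\le Cb^{(n^*-n)/2}$.*
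3. *If $u_n\to U\in(0,\infty)$, then $m$ converges in law. The limit depends only on $U$ and the family, and its variance lies strictly between 0 and 1.*

*Proof.* A cell touches the rest of the graph in at most three corners. Its FK marginal therefore has density at most 4 with respect to the FK measure of the isolated cell. The same holds for its spin marginal. Indeed, by the high temperature expansion the outside weight is largest when the corners agree, and this event has probability at least $1/4$ in the isolated cell.

We may thus sum (2) along a nested sequence of cells. For every site $v$ of a level-$k$ cell $Q$,
$$\mu(\sigma_v\ne\varsigma(Q))\le Cu_k.\tag{8}$$
Taking $k=n$ shows that the system is ordered when $n-n^*\to-\infty$.

Next take $k=\min(n,n^*-j_0)$, with the constant $j_0$ so large that the right side of (8) is at most $1/8$. Two spins of one level-$k$ cell then have correlation at least $1/2$. All correlations are nonnegative, so
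$$\langle M^2\rangle\ge cNb^{\min(n,n^*)}.\tag{9}$$

Suppose $K_v$ leaves the union of a level-$k$ cell containing $v$ and the adjacent cells. Then it connects two corners of an adjacent cell inside that cell. This gives $\phi(|K_v|>Cb^k)\le Cq_k$, and by (7),
$$\phi(|K_v|^3)\le Cb^{3n^*}+C\sum_{k\ge n^*}\frac{b^{3k}}{1+u_k}\le Cb^{3n^*}.$$
For $n\ge n^*$, Lemma 1 and (9) give the bound on $\Delta$. For $n<n^*$ the bound is trivial.

Now let $u_n\to U$. Then $u_0\to0$, and $u_{n-j}\to f^{-j}(U)$ for each fixed $j$. Let $m^{(j)}$ be the average of the block spins of level $n-j$. By decimation its law is a continuous function of $(u_0,u_{n-j})$, so it converges. By (8),
$$\limsup_{n\to\infty}\big\langle|m-m^{(j)}|\big\rangle\le Cf^{-j}(U),$$
and the right side tends to 0 as $j\to\infty$. Hence $m$ converges in law. The limiting variance is positive by (9), and less than 1 by (3) or (5).

By (6), such a sequence is neither ordered nor Gaussian, and no sequence is both. Every sequence has a subsequence along which $u_n$ converges in $[0,\infty]$. With (7), this proves the two "only if" statements. ∎

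## 5 Percolation Clusters at the Threshold

### 5.1 Magnetization Distribution

Consider critical site percolation $P$ on the square or the triangular lattice. We draw both on $\mathbb Z^2$, with one diagonal per face in the second case. Distances are in the maximum norm, $B_r=\{|v|\le r\}$ and $\partial B_r=\{|v|=r\}$. Integer parts are omitted.

Let $\pi_1(r)=P(0\leftrightarrow\partial B_r)$. Let $\pi_4(r)$ be the probability of the four-arm event, that two distinct open clusters of $B_r\setminus\{0\}$ join neighbours of $0$ to $\partial B_r$. Define
$$s(r)=r^2\pi_1(r),\qquad\rho(r)=r^2\pi_4(r),\qquad\xi=\min\{r:\epsilon\rho(r)\ge1\},\qquad\Lambda=\min(L,\xi).$$
At scale $r$, the function $s$ measures the mass of a cluster and $\rho$ its number of red bonds.

Let $\mathcal C$ be the cluster of the origin. Let $\mathbb P_L$, with expectation $\mathbb E_L$, be $P$ conditioned on $L\le\operatorname{diam}\mathcal C\le4L$. The Ising model lives on $\mathcal C$, with all lattice bonds between its sites. The quantities $N$, $\mu$ and $\Delta$ refer to this one cluster and are not averaged over the geometry.

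**Theorem 4.** *For every $\delta>0$ there is a constant $A$ with the following property. For all $T\le T_0$ and all integers $L,r$ with $1\le r\le L/A$, the estimates below hold with $\mathbb P_L$-probability at least $1-\delta$:*
$$\frac1A\le\frac N{s(L)}\le A,\qquad\frac1A\le\frac{\langle M^2\rangle}{Ns(\Lambda)}\le A,\tag{10}$$
$$\Delta\le A\sqrt{s(\Lambda)/N},\tag{11}$$
$$1-\exp\Big(-\frac{N\min(1,\epsilon\rho(r))}{A\,s(r)}\Big)\le\mu\big(Y\ge s(r)\big)\le A\,\frac{N\epsilon\rho(r)}{s(r)}.\tag{12}$$

The proof occupies Sections 5.2 to 5.4. The cross-over temperature is deduced in Section 5.5.

### 5.2 Percolation Estimates

We use the FKG and BK inequalities and the Russo–Seymour–Welsh (RSW) crossing bounds. We also use three known results, valid on both lattices. A superscript $p$ indicates site density $p$, and $V_r$ is the number of sites connected to $0$ inside $B_r$.

**(P1) Arms** [12, 13]. For $j=1,4$, the probability of $j$ alternating arms from $\partial B_r$ to $\partial B_R$ is $\asymp\pi_j(R)/\pi_j(r)$. The arms can be required to land on prescribed arcs, and to continue along prescribed disjoint corridors of size comparable to $R$, at the cost of a constant factor. There is $\alpha\in(0,1)$ such that each $g\in\{s,\rho,s/\rho\}$ satisfies
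$$c(R/r)^\alpha\le g(R)/g(r)\le C(R/r)^2\qquad(1\le r\le R).\tag{13}$$
The lower bound comes from the five-arm exponent for $\rho$ and $s$, and from BK for $s/\rho$.

**(P2) Near-critical estimates** [12, 13, 14]. Fix $\kappa>0$ and put $p=p_c-\kappa\epsilon$. For all $r\ge1$ and $p\le p'\le p_c$,
$$(1-C\epsilon\rho(r))\,\pi_1(r)\le\pi_1^p(r)\le C\pi_1(r)e^{-cr/\xi},\qquad\pi_4^{p'}(r)\le C\pi_4(r).\tag{14}$$
These bounds combine three statements. Kesten's correlation length at $p$ is $\asymp\xi$. Below that length, arm probabilities are comparable to their critical values and $\partial_p\ln\pi_1^p(r)\le C\rho(r)$. Above it, open crossing probabilities decay exponentially and the lower bound in (14) is trivial.

**(P3) Moments** [15]. For $k\ge1$,
$$E[V_{8r}^k;\,0\leftrightarrow\partial B_r]\le C_k\,\pi_1(r)s(r)^k.$$
The factor 8 is immaterial, by FKG and RSW.

We realize the sites through independent uniform labels $U_v$, a site being open at density $p$ when $U_v\le p$. Bonds carry further independent marks.

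**Lemma 3.** *Let $F_0\ge0$ be a function of the labels and marks, and let $F_v$ be its translate to $v$. Then*
$$\mathbb E_L\Big[\frac1N\sum_{v\in\mathcal C}F_v\Big]=\mathbb E_LF_0 .$$
*If $F_0$ depends only on $B_r$, then $\mathbb E_LF_0\le C\,E[F_0]/\pi_1(r)$.*

*Proof.* The conditioning is unchanged when the origin is moved to another site of $\mathcal C$. Translation invariance then gives the identity.

The conditioning event implies $0\leftrightarrow\partial B_{L/2}$. It is implied by $0\leftrightarrow\partial B_L$ together with a closed circuit in $B_{2L}\setminus B_L$. So its probability is $\asymp\pi_1(L)$, which settles the case $r\ge L/2-1$. For smaller $r$ it requires an arm from $\partial B_{r+1}$ to $\partial B_{L/2}$. This arm is independent of $F_0$ and has probability $\asymp\pi_1(L)/\pi_1(r)$. ∎

**Lemma 4.** *For $p\le p_c$, we have $P_p(0\leftrightarrow\partial B_r,\ V_r\le y)\le Cy/r^2$.*

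*Proof.* Suppose the event holds around a site $v\in B_{r/4}$. Then the component of $v$ in $B_{r/2}$ reaches $\partial B_{r/2}$ and has at most $y$ sites. By RSW and BK, the number of components joining $B_{r/4}$ to $\partial B_{r/2}$ has bounded mean. So the expected number of such $v$ is at most $Cy$. ∎

Temperature removes bonds, whereas (P2) concerns the removal of sites. We need a comparison in each direction.

For the first, assign every bond to its lexicographically smaller endpoint. Each site receives at most three bonds. Close bonds independently with probability $2\epsilon$, and delete each site that owns a closed bond. This shows that *$\phi$ dominates the graph induced on the sites of $\mathcal C$ that remain open at density*
$$p_-=p_c(1-6\epsilon).$$

For the second, write $\leftrightarrow_+$ for connection in critical site percolation after each bond is closed independently with probability $\epsilon$. This model dominates $\phi$ on $\mathcal C$. The next proof uses a local modification in the manner of [16].

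**Lemma 5.** $P(0\leftrightarrow_+\partial B_r)\le C\pi_1(r)e^{-cr/\xi}$.

*Proof.* Let $\Pi(p,w)$ be the probability of $0\leftrightarrow\partial B_r$ at site density $p$ and bond density $w$. Suppose the connection holds and the site $v$ is pivotal. Take a shortest connecting path. Close every site that is joined to $v$ by an open bond and is not next to $v$ on this path.

By minimality none of these sites lies on the path, so the path survives. Its bonds at $v$ are now pivotal. At most six sites have changed, so for $p$ near $p_c$ this map has bounded multiplicity and bounded cost. Russo's formula gives $\partial_p\Pi\le C_0\,\partial_w\Pi$.

Hence $\Pi(p_c-\tau/C_0,\,1-\epsilon+\tau)$ is nondecreasing in $\tau\in[0,\epsilon]$. Thus $\Pi(p_c,1-\epsilon)\le\pi_1^{p_c-\epsilon/C_0}(r)$, and (14) applies. ∎

### 5.3 Variance and Gaussian Regime

We prove (10) and (11).

*Size of the cluster.* By (P3) and Lemmas 3 and 4,
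$$\mathbb E_LN^k\le C_ks(L)^k,\qquad\mathbb P_L(N\le y)\le Cy/s(L).$$
This gives the first part of (10).

*Upper bound on FK clusters.* We claim that
$$\mathbb E_L\,\phi(|K_0|^k)\le C_k\,s(\Lambda)^k.\tag{15}$$
If $\xi>L/2$, use $|K_0|\le N$. Otherwise put $r_j=2^j\xi$. Under $\mathbb P_L$, the variable $|K_0|^k$ is stochastically dominated by
$$V_\xi^k\,\mathbf 1\{0\leftrightarrow\partial B_\xi\}+\sum_{j\ge0}V_{2r_j}^k\,\mathbf 1\{0\leftrightarrow_+\partial B_{r_j}\}.$$
Apply Lemma 3 to each term. The first contributes at most $Cs(\xi)^k$, by (P3). By Cauchy–Schwarz, (P3) and Lemma 5, term $j$ contributes at most $Cs(r_j)^ke^{-c2^j}$. Summing with (13) proves (15).

The identity of Lemma 3 now gives
$$\mathbb E_L[\phi(S_2)/N]\le Cs(\Lambda),\qquad\mathbb E_L[\phi(S_4)/N]\le Cs(\Lambda)^3.\tag{16}$$

*Lower bound on FK clusters.* Let $\ell\le L/2$, so that $0\leftrightarrow\partial B_\ell$ under $\mathbb P_L$. By Lemma 3 and (14),
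$$\mathbb P_L(0\not\leftrightarrow\partial B_\ell\text{ at density }p_-)\le C\,\frac{\pi_1(\ell)-\pi_1^{p_-}(\ell)}{\pi_1(\ell)}\le C\epsilon\rho(\ell).\tag{17}$$
Combining this with Lemmas 3 and 4 at density $p_-$, we obtain
$$\mathbb E_L\,\phi(|K_0|\le y)\le C\epsilon\rho(\ell)+Cy/s(\ell).$$

Take $\ell=a\Lambda$ and $y=as(\ell)$, with $a$ small. Since $\epsilon\rho(\xi)\asymp1$, the right side is at most $Ca^\alpha$. By Lemma 3 and Markov's inequality, $\sum_v\phi(|K_v|>y)\ge N/2$ outside an event of probability $Ca^\alpha$. In that case
$$\langle M^2\rangle\ge Ny/2\ge ca^3Ns(\Lambda).$$
If $a\Lambda<1$, the same conclusion follows from $\langle M^2\rangle\ge N$.

Markov's inequality in (16) completes the proof of (10). It also bounds $\phi(S_4)$ by a constant times $Ns(\Lambda)^3$, outside an event of arbitrarily small probability. Lemma 1 then gives (11).

### 5.4 Tail of the Distribution

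*Upper bound in (12).* We have $Y\le N-\max_K|K|$, and the right side is decreasing in the FK configuration. It therefore suffices to bound it for the graph at density $p_-$.

Lower the density from $p_c$ to $p_-$, so that sites disappear one at a time. Call a component *large* if its diameter is at least $2r$. The number of large components inside $\mathcal C$ starts at 1. It can increase at the removal of $v$ only if $v$ has the four-arm event to distance $r$ at density $U_v$. Let $Z$ count the sites $v\in\mathcal C$ with this property and $p_-<U_v\le p_c$. By Lemma 3 and (14),
$$\mathbb E_L[Z/N]\le\frac C{\pi_1(r)}\int_{p_-}^{p_c}\pi_4^p(r)\,dp\le C\,\frac{\epsilon\rho(r)}{s(r)}.$$

Let $Z'$ count the sites of $\mathcal C$ that are not connected to distance $2r$ at density $p_-$. By (17), $\mathbb E_L[Z'/N]\le C\epsilon\rho(r)$. If $Z=0$, all sites not counted by $Z'$ lie in a single component. Therefore
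$$\mathbb E_L\Big[\frac{\mu(Y\ge s(r))}N\Big]\le\mathbb E_L\Big[\frac{Z+Z'/s(r)}N\Big]\le C\,\frac{\epsilon\rho(r)}{s(r)}.$$
Markov's inequality gives the upper bound.

For the lower bound we show that most sites lie in many dangling ends. Write $\mathrm{An}(a,a')=\{a\le|v|\le a'\}$. A *crossing* of this annulus is an open path in it between its two boundaries. Let $H_\ell$ be the event that $\mathrm{An}(\ell,6\ell)$ is crossed and that at least $c_1\rho(\ell)$ bonds lie on every crossing of $\mathrm{An}(3\ell,4\ell)$.

**Lemma 6.** *There are $c_1,c_2>0$ such that, for all large $\ell$, all $k\ge1$ and $R=7^k\ell$,*
$$P\big(0\leftrightarrow\partial B_R,\ H_{7^j\ell}\text{ fails for all }0\le j<k\big)\le(1-c_2)^k\pi_1(R).$$

*Proof.* We first show that $P(H_\ell)\ge c$. Let $Q$ be the square of side $\ell/4$ centred at $(7\ell/2,0)$. Let $X$ count the bonds in $Q$ that lie on every crossing of $\mathrm{An}(3\ell,4\ell)$, with $X=0$ if $\mathrm{An}(\ell,6\ell)$ is not crossed.

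Let $v$ be an interior site of $Q$. By (P1), the following happens with probability at least $c\pi_4(\ell)$. The site $v$ is open, two open arms join it to $\partial B_\ell$ and $\partial B_{6\ell}$, and two closed arms form with $v$ a circuit around the origin in $\mathrm{An}(3\ell,4\ell)$. Every crossing then passes through $v$. Apply the modification of Lemma 5 along a shortest crossing of $\mathrm{An}(\ell,6\ell)$. At bounded cost, the two remaining bonds at $v$ are counted by $X$. Hence $EX\ge c\rho(\ell)$.

Two counted bonds at distance $d$ each have four arms to distance $d/3$, and there are four arms from distance $2d$ to $\ell/4$ around them. By (P1) this has probability at most $C\pi_4(d)\pi_4(\ell)$. By (13),
$$EX^2\le C\rho(\ell)\sum_{d=1}^{\ell}\frac{\rho(d)}d\le C\rho(\ell)^2.$$
The Paley–Zygmund inequality gives $P(H_\ell)\ge c$ when $c_1$ is small.

Now fix any configuration $\zeta$ outside $\mathrm{An}(\ell,6\ell)$. Let
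$$I=\{0\leftrightarrow\partial B_{2\ell}\}\cap\{\partial B_{5\ell}\leftrightarrow\partial B_R\},$$
and let $O$ be the event that $\mathrm{An}(\ell,2\ell)$ and $\mathrm{An}(5\ell,6\ell)$ both contain open circuits around the origin. Then
$$I\cap O\cap H_\ell\subset\{0\leftrightarrow\partial B_R\}\subset I.$$
The events $I$ and $O$ are increasing and do not depend on $\mathrm{An}(3\ell,4\ell)$. Once that annulus is fixed, $H_\ell$ is increasing too. FKG and RSW therefore give
$$P(0\leftrightarrow\partial B_R,\ H_\ell\mid\zeta)\ge P(I\mid\zeta)P(O)P(H_\ell)\ge c_2\,P(0\leftrightarrow\partial B_R\mid\zeta).$$
The same inequality holds with $\ell$ replaced by $7^j\ell$, for $j<k$. The $k$ annuli are disjoint, so applying it to each in turn proves the lemma. ∎

*Lower bound in (12).* Choose a large integer $k$, and put $\ell=kr$ and $R=7^k\ell$. If $A$ is large in terms of $k$, then $R\le L/2$. Call $v\in\mathcal C$ *good* if the following hold when the origin is moved to $v$:

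- some $H_{7^j\ell}$ with $0\le j<k$ occurs;
- $V_\ell\ge2s(r)$;
- $V_R\le ks(R)$.

By Lemmas 3, 4 and 6 and (P3), the expected fraction of sites that are not good is at most
$$C\big[(1-c_2)^k+k^{-\alpha}+k^{-1}\big].$$
Fix $k$ so that at least half the sites are good with probability at least $1-\delta/10$. By (10) and (13), a large $A$ also ensures $ks(R)<N/2$ with probability at least $1-\delta/10$. Assume both events.

Let $v$ be good. The event $H_{7^j\ell}$ supplies at least $h=c\rho(r)$ bonds, each of which separates $v$ from distance $R$ in $\mathcal C$. After one of them is removed, the component of $v$ lies in $v+B_R$ and contains the component of $v$ in $v+B_\ell$. It is thus a dangling end of size between $2s(r)$ and $ks(R)$.

Collect these ends over all good sites, and keep those that are maximal under inclusion. The maximal ends are disjoint and cover the good sites. Their number therefore satisfies
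$$\nu\ge\frac N{2ks(R)}\ge c(k)\,\frac N{s(r)}.$$
Each of them contains a good site, and hence all the ends of that site. Lemma 2 with $y=s(r)$ gives the lower bound. This completes the proof of Theorem 4. ∎

### 5.5 Evaluation of the Cross-over Temperature

From now on $L\to\infty$, and limits are in probability.

**Corollary 1.** *On both lattices, the system is ordered if and only if $\epsilon\rho(L)\to0$. It is Gaussian if and only if $\epsilon\rho(L)\to\infty$.*

*Proof.* Put $x=\epsilon\rho(L)\asymp\rho(L)/\rho(\xi)$.

If $x\to\infty$, then $\xi/L\to0$ by (13), and (10) and (11) give $\Delta\to0$. If $x$ is bounded along a subsequence, then $\Lambda\asymp L$ there. By (10) and (6), $\Delta$ does not tend to 0.

If $x\to0$, apply the upper bound in (12) with $r=aL$ and let $a\to0$ after $L\to\infty$. This gives $Y/N\to0$. If $x$ is bounded below along a subsequence, the lower bound with $r=L/A$ gives $\mu(Y\ge cN)\ge c$ with probability at least $1/2$. ∎

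Theorem 4 also describes the two peaks in the ordered regime. Suppose $\epsilon s(L)\to\infty$ and $\epsilon\rho(L)\to0$. Let $r_*$ be the least $r$ with $\epsilon s(L)\rho(r)\le s(r)$, so that $1\ll r_*\ll L$. By (12) and (13), $Y/s(r_*)$ is tight in $(0,\infty)$, and its tail lies between two powers. So $Y$ does not concentrate. Since $Y\ge0$, no centring and scaling can make an individual peak Gaussian.

On the triangular lattice, $s(r)=r^{91/48+o(1)}$ and $\rho(r)=r^{3/4+o(1)}$ [17]. Hence $s(\xi)=\epsilon^{-91/36+o(1)}$. In the sense of Theorem 4, (12) becomes
$$\mu(Y\ge y)\asymp\min\big(1,\ \epsilon N\,y^{-55/91+o(1)}\big)\qquad(1\ll y\ll N).$$
The exponent agrees with the scaling prediction of [8] for fragments cut off by one bond. Substituting these exponents in Theorem 4 gives the following.

**Corollary 2.** *On the triangular lattice, let $T\sim2J\theta/\ln s(L)$ with $\theta>0$ fixed, so that $T\sim2J\theta/\ln N$.*

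1. *If $\theta<1$, all spins agree with probability tending to 1.*
2. *If $1<\theta<91/36$, the system is ordered and $Y=N^{\frac{91}{55}(1-1/\theta)+o(1)}$.*
3. *If $\theta>91/36$, the system is Gaussian and $\langle M^2\rangle=N^{1+\frac{91}{36\theta}+o(1)}$.*

The coefficient estimated in [1] is therefore $91/36=2.527\ldots$ on this lattice. It equals $\nu_p\bar d=\frac43\cdot\frac{91}{48}$, so $T^*/T_g\to1$. It does not count the bonds needed to isolate a region, since Lemma 6 shows that one bond suffices around a typical site.

## 6 Conclusion

We have located the cross-over of the magnetization distribution, together with its width, on the three kinds of graphs considered in [1]. On hierarchical lattices and percolation clusters it occurs when the number of red bonds at the scale of the sample is of order $e^{2J/T}$. The simplex has no red bonds, and its cross-over temperature decays only as $1/\ln\ln N$. In none of these cases is $T^*$ given by the ramification formula. On percolation clusters, a regime of power-law peaks separates the frozen state from the Gaussian one.

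Two questions remain open. On the square lattice, Theorem 4 and Corollary 1 are unconditional, but the numerical exponents rely on the expected universality of the arm exponents. Also, we have proved convergence in law inside the cross-over only for the regular fractals. The pivotal and cluster measures of [18] may give the corresponding limit for percolation. We conjecture that, in the second regime of Corollary 2, the rescaled $Y$ tends to a positive stable law of index $55/91$.
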